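# Linear Instability and Mode Exchange under Concentration-Dependent Domain Evolution in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turing conditions on evolving domains are usually derived one mode at a time, which requires Laplacian eigenfunctions that move with the tissue. For concentration-dependent growth, Krause, Gaffney and Walker gave a sufficient instability condition for two species on an interval, and identified the loss of this property as an obstruction in higher dimensions. We carry out the linear analysis of their model for any number of species in any dimension. We first obtain a criterion that holds at all growth rates and is exact in one dimension. We then consider slow growth and stationary instabilities, under hypotheses met by every two-species Turing system. Here we give a necessary and sufficient condition for large amplification on any smoothly evolving domain. We also determine the solution operator to leading order, prefactor included, for an open and dense set of initial domains in each dimension $N\ge2$. The perturbation passes from each fastest-growing mode to the next, so its amplification exponent is the integral of the largest growth rate. Once the fastest mode changes, a mode-by-mode analysis generically errs by an exponentially large factor, and the exponent is discontinuous at the ball.

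## 1 Introduction

Turing's (1952) analysis of pattern formation decomposes a small perturbation into spatial modes that evolve independently. This decomposition survives when a domain dilates uniformly, and it underlies most linear theories of patterning with growth. Madzvamuse et al. (2010) derived corrections for slow growth, and Klika and Gaffney (2017) showed how instability depends on the history of the domain. Van Gorder (2020) and Van Gorder et al. (2021) gave differential inequalities for instability at general growth rates, working with eigenfunctions that are stationary in material coordinates.

Krause et al. (2023) considered growth driven by the morphogens themselves and formulated a model in $N$ dimensions. Their instability theorem is a sufficient condition for $m=2$ species and $N=1$. For $N>1$, even a homogeneous state shears the tissue, so the modes are coupled, and they left this case open. Recent work retains a similar restriction. Liang and Zhao (2026) treat time-periodic systems on fixed domains, where the modes separate. Ritchie (2026) derives coupled mode equations on temporal networks, but treats them numerically and omits the coupling to obtain explicit criteria.

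Here we solve the linear problem with the coupling retained. Let $\lambda(\rho)$ be the static dispersion relation, let $\rho_k(\theta)$ be the Neumann eigenvalues when the volume has grown by a factor $e^\theta$, and let $\varepsilon$ be the growth rate. For generic initial domains with $N\ge2$ on which some mode is always unstable, we prove that the largest amplification over $0\le\theta\le\Theta$ has exact order

$$
\varepsilon^{n/2}\exp\left(\frac1\varepsilon\int_0^\Theta\max_k\lambda(\rho_k(\theta))\,\mathrm d\theta\right),
$$

where $n$ counts the changes of fastest-growing mode. For independent modes, the maximum would stand outside the integral.

Several of our tools have a long history. Indefinite Lyapunov forms are classical (Daleckii and Krein, 1974). Transfers of order $\sqrt\varepsilon$ at eigenvalue crossings are known in quantum adiabatic theory (Hagedorn, 1989), and Berglund and Kunz (1999) discuss mode interactions at crossings in slowly driven ODEs. Our genericity proof draws on harmonic moments (Richardson, 1972), the codimension-two argument for multiple eigenvalues (Colin de Verdière, 1988; Teytel, 1999), and rapidly oscillating boundary perturbations (Henry, 2005).

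We linearise the model in Section 2 and derive the general criterion in Section 3. Section 4 gives the slow-growth asymptotics under nondegeneracy conditions, which we prove to be generic in Section 5. Section 6 discusses the scope of the results.

## 2 The Model and Its Linearisation

### 2.1 Homogeneous Base States

Let $\Omega_0\subset\mathbb R^N$ be bounded and connected, with $C^\infty$ boundary. In material coordinates $X\in\Omega_0$, the model of Krause et al. (2023) for $u\in\mathbb R^m$ is

$$
\partial_tu=D\nabla^2_{\Omega(t)}u-S(t,u)u+f(u),\qquad \partial_tx=\nabla\phi,\qquad \nabla^2_{\Omega(t)}\phi=S(t,u),
$$

with $\partial_{\mathbf n}u=0$ and $\phi=0$ on the boundary. The functions $f$ and $S$ are smooth, and $D$ is a positive diagonal matrix.

A homogeneous state satisfies $\dot u^*=f(u^*)-S^*u^*$, where $S^*(t)=S(t,u^*(t))$. Its domain depends on time only through $\theta=\int_0^tS^*$, according to the Hele-Shaw flow

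$$
\partial_\theta x=\nabla w,\qquad \nabla^2w=1\ \text{in }\Omega_\theta,\qquad w=0\ \text{on }\Gamma_\theta=\partial\Omega_\theta. \tag{1}
$$

The normal speed $V=\partial_{\mathbf n}w$ is positive by Hopf's lemma. Like Krause et al., we work on intervals where the flow is a smooth family of embeddings of $\overline{\Omega}_0$. For an ellipsoid this holds for all $\theta\ge0$, since $w$ is quadratic and the domain remains an ellipsoid.

### 2.2 The Perturbation Equation

The Laplacian and normal derivative of $u^*$ vanish in every metric. Perturbations of the geometry therefore drop out of the first-order equation for the concentration perturbation $U$, which is

$$
\partial_tU=\big(M(t)-DA(t)\big)U,\qquad M=f'(u^*)-u^*(\nabla_uS)^T-S^*I. \tag{2}
$$

Here $-A(t)$ is the Neumann Laplacian of the base domain, pulled back to $\Omega_0$.

The Jacobian of (1) is $e^\theta$, independently of $X$. Hence all the operators $A(t)$ are self-adjoint on the *same* space $L^2(\Omega_0)$. Their forms on $H^1(\Omega_0)$ satisfy

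$$
a_t(y,z)=\int_{\Omega_0}\nabla_xy\cdot\nabla_xz\,\mathrm dX,\qquad
\dot a_t(y,z)=-2S^*\int_{\Omega_0}\nabla_xy\cdot(\operatorname{Hess}w)\nabla_xz\,\mathrm dX. \tag{3}
$$

The mean of $U$ decouples and solves $\dot v=Mv$, so we restrict to mean-zero perturbations. We write $0<\rho_1\le\rho_2\le\cdots$ for the eigenvalues of $A$, $\psi_k$ for orthonormal eigenfunctions, and $\mathcal U(t,t_0)$ for the solution operator of (2) in $L^2$. We define the shear rate by

$$
\sigma(t)=|S^*(t)|\,\sup_x\|\operatorname{Hess}w-I/N\|.
$$

When $S^*\ne0$, it vanishes precisely for balls, including intervals.

## 3 Linear Instability Analysis

We call a smooth symmetric $m\times m$ matrix function $Q(\rho)$ a *weight* if it is constant near $\rho=0$ and near $\rho=\infty$. The operator $Q(A)$ maps $v\psi_k$ to $Q(\rho_k)v\,\psi_k$. We set

$$
[Q]=\int_{\mathbb R}\|\widehat Q(\xi)\|\,\mathrm d\xi,\qquad\text{where}\qquad \rho\,\partial_\rho Q=\int_{\mathbb R}\widehat Q(\xi)\rho^{i\xi}\,\mathrm d\xi.
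$$

This quantity is finite and unchanged by rescaling $\rho$. The following bound controls all the mode couplings at once and needs no spectral gap.

**Lemma 1.** *Let $\widetilde A=e^{2\theta/N}A$. For every weight and all $s\le t$,*

$$
\|Q(\widetilde A(t))-Q(\widetilde A(s))\|\le2[Q]\int_s^t\sigma.
$$

*Proof.* Put $\Sigma=\int_s^t\sigma$. By (3), $e^{-2\Sigma}\widetilde A(s)\preceq\widetilde A(t)\preceq e^{2\Sigma}\widetilde A(s)$ as forms. The same comparison then holds for $\widetilde A^{-1}+\delta$, for any $\delta>0$.

The logarithm is operator monotone, so the bounded self-adjoint operators $L=-\log(\widetilde A^{-1}+\delta)$ satisfy $\|L(t)-L(s)\|\le2\Sigma$. Duhamel's formula gives $\|e^{i\xi L(t)}-e^{i\xi L(s)}\|\le2|\xi|\Sigma$. Since

$$
Q(e^L)=Q(1)+\int\widehat Q(\xi)\otimes\frac{e^{i\xi L}-1}{i\xi}\,\mathrm d\xi,
$$

the claimed bound holds for $Q(e^L)$. This operator converges strongly to $Q(\widetilde A)$ as $\delta\to0$. ∎

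We now allow weights to depend smoothly on $t$, with $\partial_\rho Q$ supported in a fixed compact subset of $(0,\infty)$.

**Theorem 1.** *Let $N$, $m$ and $S$ be arbitrary, and put $B=M(t)-\rho D$. Suppose that a weight $Q(t,\rho)$ and a continuous function $\gamma(t)$ satisfy*

$$
\partial_tQ-\frac{2S^*}{N}\rho\,\partial_\rho Q+QB+B^TQ-2\gamma Q\ \succeq\ 2\sigma[Q]\,I \tag{4}
$$

*at $\rho=\rho_k(t)$, for all $k\ge1$ and $t\in[t_0,t_1]$. Then, for every solution of (2), the quantity $q=\langle Q(t,A)U,U\rangle$ satisfies*

$$
q(t)\ge q(t_0)\exp\left(2\int_{t_0}^t\gamma\right),\qquad t\in[t_0,t_1]. \tag{5}
$$

*Proof.* Write $Q(t,A)=\widetilde Q(t,\widetilde A)$ with $\widetilde Q(t,\rho)=Q(t,e^{-2\theta/N}\rho)$. The solution is continuous in $L^2$ and smooth for $t>t_0$, so $q$ is locally Lipschitz there by Lemma 1.

The explicit time dependence of $\widetilde Q$ contributes the first two terms of (4) to $\dot q$, and the evolution of $U$ contributes $QB+B^TQ$. By Lemma 1, the change in $\widetilde A$ contributes at least $-2\sigma[Q]\|U\|^2$. Thus $\dot q\ge2\gamma q$ almost everywhere. ∎

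Since $q\le\sup_\rho\|Q\|\,\|U\|^2$, inequality (5) is an instability criterion when $q(t_0)>0$. For negative definite $Q$ it is a stability criterion.

The criterion loses nothing when $\sigma\equiv0$. In that case $\widetilde A$ is constant, and $U=v(t)\psi_k$ solves (2) whenever $\dot v=Bv$ at $\rho=\rho_k(t)$. Take $\gamma=0$ and $Q=\chi(e^{2\theta/N}\rho)\,\ell\ell^T$, where $\chi$ is a cutoff isolating this eigenvalue, $\dot\ell=-B^T\ell$, and $\ell(t_1)=v(t_1)/|v(t_1)|$. Then (4) and (5) are equalities, and $q(t_1)=\|U(t_1)\|^2$. Every growth bound for the one-dimensional modal equations is thus a case of Theorem 1.

We next construct weights that work on every domain. Fix $u_0$ with $f(u_0)=0$, put $J=f'(u_0)$, and let $\lambda(\rho)$ be the largest real part of an eigenvalue of $B_0=J-\rho D$. We assume that any instability is stationary and simple:

**(H1)** $\lambda(0)<0$, and for each $\rho>0$ the matrix $B_0$ has at most one eigenvalue with nonnegative real part, counted with algebraic multiplicity.

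The band $\{\lambda\ge0\}$ is then compact in $(0,\infty)$. Near it, $\lambda$ is a simple real eigenvalue with smooth right and left eigenvectors $r$ and $p$, normalised by $|r|=p\cdot r=1$. We set

$$
\Lambda=\max_{k\ge1}\lambda(\rho_k),\qquad \kappa=\sigma+|S^*|+\|M-J\|,
$$

and denote positive parts by a subscript $+$.

**Corollary 1.** *Under (H1) there is a constant $C$, depending only on $J$ and $D$, such that*

$$
\|\mathcal U(t,t_0)\|\le C\exp\int_{t_0}^t(\Lambda_++C\kappa). \tag{6}
$$

*Moreover, let $0<\gamma_0<\Lambda(t_0)$ and $\gamma(t)=\gamma_0-C\int_{t_0}^t\kappa$. For as long as $\gamma\ge0$,*

$$
\|\mathcal U(t,t_0)\|\ge C^{-1}\sqrt{\Lambda(t_0)-\gamma_0}\ \exp\int_{t_0}^t\gamma. \tag{7}
$$

*Proof.* Near the band, put $E(s)=e^{sB_0}(I-rp^T)$ and

$$
G_-=\int_0^\infty E^TE\,\mathrm ds,\qquad G=pp^T+G_-,\qquad R=\lambda pp^T.
$$

Writing $\operatorname{sym}$ for the symmetric part, we have $\operatorname{sym}(G_-B_0)\preceq0$. We also have

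$$
(R-\gamma G)(B_0-\gamma I)=(\lambda-\gamma)^2pp^T-\gamma G_-(B_0-\gamma I).
$$

Near each point outside the band, including $\rho=0$, take $R=0$ and a constant $G\succ0$ with $\operatorname{sym}(GB_0)\prec0$. For large $\rho$, take $R=0$ and $G=I$.

A partition of unity now gives weights $R$ and $G\succeq cI$, with $c>0$, that agree with the first choice on the band. For all $\rho$ and all $\gamma\ge0$ they satisfy

$$
\operatorname{sym}(GB_0)\preceq\lambda_+pp^T\preceq\lambda_+G,\qquad
\operatorname{sym}\big((R-\gamma G)(B_0-\gamma I)\big)\succeq0, \tag{8}
$$

where $\lambda_+pp^T$ means zero outside the band.

For (6), apply Theorem 1 with $Q=-G$ and rate $\Lambda_++C\kappa$. For (7), use $Q=R-\gamma(t)G$ and rate $\gamma(t)$, so that $\partial_tQ=C\kappa G$. In both cases the terms of (4) involving $S^*$, $M-J$ and $\sigma$ are bounded by a fixed multiple of $\kappa$. By (8), inequality (4) therefore holds for large $C$. Finally, taking $U(t_0)=r(\rho_k)\psi_k$ for a maximising $k$ gives $q(t_0)=\Lambda(t_0)-\gamma_0$. ∎

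## 4 Mode Exchange under Slow Growth

From now on we assume (H1) and take

$$
S=\varepsilon S_0(u),\qquad S_0(u_0)=1,\qquad u^*(0)=u_0,\qquad 0<\varepsilon\ll1.
$$

We follow the domain until the time $T$ at which $\theta$ reaches a fixed value $\Theta$. Since $J$ is stable, $u^*=u_0+O(\varepsilon)$ uniformly in time. Hence $\kappa=O(\varepsilon)$ and $T=O(1/\varepsilon)$.

Corollary 1 now gives a necessary and sufficient condition for large amplification. If $\Lambda(\theta)\le0$ on $[0,\Theta]$, then $\|\mathcal U(t,t_0)\|$ is bounded uniformly in $\varepsilon$ and $0\le t_0\le t\le T$. Otherwise it exceeds $e^{c/\varepsilon}$ over some subinterval, for some $c>0$.

To find the amplification itself, suppose that $\Lambda>0$ on $[0,\Theta]$. We say that mode $k$ *leads* when $\lambda(\rho_k)=\Lambda$, and we write $r_k=r(\rho_k)$ and $p_k=p(\rho_k)$. Let $\varphi_k$ be $\psi_k$ transported to $\Omega_\theta$ and normalised in $L^2(\Omega_\theta)$. For distinct simple eigenvalues we define

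$$
b_{jk}=-2\int_{\Omega_\theta}\nabla\varphi_j\cdot(\operatorname{Hess}w)\nabla\varphi_k\,\mathrm dx,\qquad
\alpha_{kj}=\frac{(p_k\cdot r_j)\,b_{jk}}{\rho_k-\rho_j}.
$$

We call $\Omega_0$ *nondegenerate* if the following conditions hold.

* **(N1)** The eigenvalue $\rho_k$ of a leading mode is always simple.
* **(N2)** The leader is unique except at finitely many *exchanges* $\theta_1,\dots,\theta_n\in(0,\Theta)$. At $\theta_i$ there are exactly two leaders $j$ and $k$, with $\beta_i=\partial_\theta\big(\lambda(\rho_k)-\lambda(\rho_j)\big)>0$.
* **(N3)** At each exchange, $\alpha_i=\alpha_{kj}(\theta_i)\ne0$.

**Theorem 2.** *Let $\Omega_0$ be nondegenerate, and let $\rho,\psi,r,p$ refer to the leading mode, chosen continuously between exchanges. As $\varepsilon\to0$,*

$$
\mathcal U(T,0)=e^{\mathcal E}\prod_{i=1}^n\left(\alpha_i\sqrt{\frac{2\pi\varepsilon}{\beta_i}}\right)
\Big((r\psi)_{\theta=\Theta}\,\big\langle(p\psi)_{\theta=0},\,\cdot\,\big\rangle+O(\sqrt\varepsilon)\Big) \tag{9}
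$$

*in operator norm. Here, with $\dot r$ taken between exchanges,*

$$
\mathcal E=\int_0^Tp\cdot\big((M-\rho D)r-\dot r\big)\,\mathrm dt=\frac1\varepsilon\int_0^\Theta\Lambda\,\mathrm d\theta+O(1).
$$

*Proof.* In this proof, primes denote $\theta$-derivatives. Equation (2) becomes

$$
U'=\omega(J-DA)U+WU,\qquad \omega=1/S^*=\varepsilon^{-1}+O(1),\qquad W=\omega(M-J)=O(1).
$$

*Reduction.* Divide $[0,\Theta]$ into a short interval around each exchange and the intervals that remain. On any one of these, say $[\theta_-,\theta_+]$, let $\mathcal K$ be the set of its one or two leaders. Their eigenvalues are simple, so their eigenfunctions are smooth in $\theta$. Also, $\lambda_*=\max_{l\notin\mathcal K}\lambda_+(\rho_l)$ stays a positive distance below $\Lambda$. Write

$$
U=\sum_{k\in\mathcal K}y_kr_k\psi_k+Z,\qquad y_k=\langle p_k\psi_k,U\rangle,\qquad z=\langle G(A)Z,Z\rangle^{1/2}.
$$

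Differentiating the weak eigenvalue equation and using (3) gives $\langle\psi_j',\psi_k\rangle=b_{jk}/(\rho_j-\rho_k)$ for $j\ne k$. The matrix $W$ is spatially constant, so it does not couple different eigenfunctions. Consequently,

$$
y_k'=\gamma_ky_k+\sum_{j\in\mathcal K\setminus\{k\}}\alpha_{kj}y_j+O(z),\qquad
\gamma_k=\omega\lambda(\rho_k)+p_k\cdot(Wr_k-r_k'). \tag{10}
$$

The projection $U\mapsto Z$ commutes with $J-DA$ and has a bounded derivative. Thus $Z'=\omega(J-DA)Z+O(\|U\|)$. By Lemma 1, $G(A)$ is Lipschitz in $\theta$. For $k\in\mathcal K$, the coefficient of $\psi_k$ in $Z$ is annihilated by $p_k^T$. It follows from (8) that

$$
z'\le\omega\lambda_*z+C\|U\|.
$$

Take $\|U(\theta_-)\|=1$, and divide all amplitudes by $\exp\int_{\theta_-}^\theta\gamma_{\rm lead}$, keeping the same letters. All diagonal rates are now bounded above, so Gronwall's inequality bounds the amplitudes uniformly in $\varepsilon$. The gap between $\lambda_*$ and $\Lambda$ then gives

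$$
z\le C\big(e^{-c(\theta-\theta_-)/\varepsilon}+\varepsilon\big),\qquad \int z\,\mathrm d\theta=O(\varepsilon).
$$

If $\mathcal K=\{k\}$, then (10) yields $y_k(\theta_+)=y_k(\theta_-)+O(\varepsilon)$.

*Before an exchange.* Shift the exchange from $j$ to $k$ to $\theta=0$, and drop the index $i$. Then

$$
\gamma_k-\gamma_j=\varepsilon^{-1}\big(\beta\theta+O(\theta^2)\big)+O(1).
$$

For $s\le\theta\le0$, the kernel $K(\theta,s)=\exp\int_s^\theta(\gamma_k-\gamma_j)$ is therefore at most $Ce^{-\beta(\theta-s)^2/(4\varepsilon)}$. Variation of constants gives

$$
|y_k(\theta)|\le Ce^{-\beta(\theta-\theta_-)^2/(4\varepsilon)}+C\sqrt\varepsilon.
$$

Integrating the equation for $y_j$, we find $y_j=y_j(\theta_-)+O(\sqrt\varepsilon)$ on $[\theta_-,0]$. Substituting this into the formula for $y_k$ and applying Laplace's method gives

$$
y_k(0)=\int_{\theta_-}^0K(0,s)\,\alpha_{kj}y_j\,\mathrm ds+O(\varepsilon)
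=\alpha\sqrt{\frac{\pi\varepsilon}{2\beta}}\;y_j(\theta_-)+O(\varepsilon).
$$

*After an exchange.* For $0\le s\le\theta$, the kernel $\widetilde K(\theta,s)=\exp\int_s^\theta(\gamma_j-\gamma_k)$ obeys the same Gaussian bound. With $Y=\sup_{[0,\theta_+]}|y_k|$, we have

$$
y_j(\theta)=\widetilde K(\theta,0)\,y_j(0)+O(\sqrt\varepsilon\,Y+\varepsilon),\qquad y_k'=\alpha_{kj}y_j+O(z).
$$

These imply $Y\le C\sqrt\varepsilon\,(1+Y)$, so $Y=O(\sqrt\varepsilon)$ and the error in the first formula is $O(\varepsilon)$. Integrating the second formula adds the other half of the Gaussian integral:

$$
y_k(\theta_+)=\alpha\sqrt{\frac{2\pi\varepsilon}{\beta}}\;y_j(\theta_-)+O(\varepsilon),\qquad |y_j(\theta_+)|+z(\theta_+)=O(\varepsilon).
$$

Since $\alpha\neq0$, this proves the analogue of (9) on each interval. We obtain (9) by composing these operators, using $\langle p\psi,r\psi\rangle=1$ at the junctions and $\int_0^\Theta\gamma_{\rm lead}\,\mathrm d\theta=\mathcal E$. ∎

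Thus each exchange costs a factor of order $\sqrt\varepsilon$ and leaves the exponent intact. The feedback term $u^*(\nabla_uS)^T$ enters through the $O(1)$ part of $\mathcal E$.

## 5 Generic Domains in Two and More Dimensions

On a ball or an interval every $b_{jk}$ vanishes. We now show that such degeneracy is exceptional for $N\ge2$. The flow is determined by the initial shape, so this shape is all that we may perturb. We add one hypothesis on the kinetics:

**(H2)** The set $\{\lambda>0\}$ is an interval in which $\mathrm d\lambda/\mathrm d\rho$ has exactly one zero. Moreover, $p(\tilde\rho)\cdot r(\rho)\ne0$ whenever $\lambda(\rho)=\lambda(\tilde\rho)>0$.

Both hypotheses hold for every two-species Turing system, that is, whenever $m=2$ and $\lambda(0)<0<\max\lambda$. Indeed, $\operatorname{tr}B_0<0$ gives (H1), and $\{\lambda>0\}=\{\det B_0<0\}$ is an interval. Since $\det(B_0-cI)$ is quadratic in $\rho$, the function $\lambda$ takes each value $c>0$ at most twice, counting multiplicity. Its only critical point in this interval is therefore its maximum.

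For the last condition, note that $\lambda(\rho)=\lambda(\tilde\rho)>0$ with $\rho\ne\tilde\rho$ implies $p(\tilde\rho)\cdot Dr(\rho)=0$. A Turing instability requires $D_1\ne D_2$. It also requires $J_{12}J_{21}\ne0$, so the eigenvectors have no zero entries. Hence $p(\tilde\rho)\cdot r(\rho)$ cannot vanish as well.

Let $\mathcal O$ be the set of initial domains whose flow is smooth on $[0,\Theta]$ and has $\Lambda>0$ there. We use the $C^\infty$ topology on boundaries. Any domain with a smooth flow belongs to $\mathcal O$ after sufficient enlargement. This is because $\rho_{k+1}/\rho_k\to1$ by Weyl's law, and the convergence is uniform in $\theta$ since (3) makes the functions $\log\rho_k$ uniformly Lipschitz.

**Theorem 3.** *Let $N\ge2$ and $\Theta>0$, and assume (H1) and (H2). Then $\mathcal O$ is open, and the nondegenerate domains form an open dense subset of it. On this subset (9) holds, and in particular*

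$$
\lim_{\varepsilon\to0}\varepsilon\log\|\mathcal U(T,0)\|=\int_0^\Theta\max_k\lambda(\rho_k(\theta))\,\mathrm d\theta. \tag{11}
$$

The proof uses three lemmas. We write $\mathcal N$ for the Dirichlet-to-Neumann operator, which is a classical pseudodifferential operator with principal symbol $|\xi|$ (Taylor, 2011).

### 5.1 Perturbations of the Initial Domain

**Lemma 2.** *If the flow of $\Omega_0$ is smooth on $[0,\Theta]$, then so are the flows of nearby domains, and they depend smoothly on the initial boundary. Let $\mathcal P_\theta h$ be the first-order normal displacement of $\Gamma_\theta$ caused by a normal displacement $h\in C^\infty(\Gamma_0)$. Then $\mathcal P_\theta$ has dense range in $C^\infty(\Gamma_\theta)$.*

*Proof.* The first assertion follows from the standard parabolic treatment of Hele-Shaw flows (Escher and Simonett, 1997; Guidotti, 2015). Write nearby surfaces as normal graphs over $\Gamma_\theta$, which we identify with $\Gamma_0$ by the flow. Their heights satisfy $\partial_\theta h=\mathcal F(\theta,h)$, with $\mathcal F(\theta,0)=0$.

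By Schauder theory, $\mathcal F$ is smooth near $h=0$ from the little Hölder space of order $s+1$ to that of order $s$, for every noninteger $s>1$. Its derivative at zero is

$$
h\mapsto-\mathcal N(Vh)+h\,\partial_{\mathbf n}^2w.
$$

The principal symbol is $-V|\xi|$ with $V>0$. This operator therefore generates analytic semigroups on these spaces and has continuous maximal regularity.

For a smooth equation whose linearisation along a solution has this property, nearby initial data have unique solutions on the same compact time interval, depending smoothly on the data (Angenent, 1990; Lunardi, 1995, Chapter 8). Using translations of the initial surface as parameters shows that smooth data give smooth solutions. Applying the result for every $s$ gives the assertion in $C^\infty$.

For the second assertion, $\mathcal P_0$ is the identity, so let $\theta>0$. Then $\overline\Omega_0\subset\Omega_\theta$. If $H$ is harmonic near $\overline\Omega_\theta$, Green's identity gives

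$$
\partial_\theta\int_{\Omega_\theta}H=\int_{\Gamma_\theta}HV=\int_{\Omega_\theta}H,
$$

so $\int_{\Omega_\theta}H=e^\theta\int_{\Omega_0}H$. Varying the initial domain yields $\int_{\Gamma_\theta}H\,\mathcal P_\theta h=e^\theta\int_{\Gamma_0}Hh$. The traces of such $H$ are dense in $C(\Gamma_\theta)$, and hence

$$
\mathcal P_\theta h(y)=e^\theta\int_{\Gamma_0}P(x,y)h(x)\,\mathrm dS_x,
$$

where $P$ is the Poisson kernel of $\Omega_\theta$.

If a distribution annihilates the range, its Poisson integral vanishes on $\Gamma_0$. It then vanishes in $\Omega_0$ by the maximum principle, and in $\Omega_\theta$ by analyticity. The distribution is thus zero, and density follows from the Hahn–Banach theorem. ∎

### 5.2 Perturbations of Eigenvalues and Couplings

Consider a fixed smooth domain $\Omega$ with boundary $\Gamma$. Let the $\varphi_a$ be an orthonormal basis of a Neumann eigenspace with eigenvalue $\rho>0$. By Hadamard's formula (Henry, 2005), a normal displacement $h$ changes the matrix of $-\nabla^2$ on the continued spectral subspace, to first order, by

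$$
\int_\Gamma m_{ab}\,h,\qquad m_{ab}=\nabla\varphi_a\cdot\nabla\varphi_b-\rho\,\varphi_a\varphi_b.
$$

**Lemma 3.** *For any orthonormal pair $\varphi_1,\varphi_2$ in this eigenspace, the functions $m_{11}-m_{22}$ and $m_{12}$ are linearly independent on $\Gamma$.*

*Proof.* Otherwise we can rotate the pair so that $m_{12}\equiv0$. At a nonzero maximum of $|\varphi_1\varphi_2|$ on $\Gamma$, we would have $\nabla\varphi_1/\varphi_1=-\nabla\varphi_2/\varphi_2$. This gives $\rho=-|\nabla\varphi_1/\varphi_1|^2$, which is impossible. Thus $\varphi_1\varphi_2\equiv0$ on $\Gamma$. One eigenfunction then has zero Cauchy data on an open part of $\Gamma$, contradicting unique continuation. ∎

**Lemma 4.** *Let $N\geq2$, and let $\rho_j\ne\rho_k$ be simple positive eigenvalues of $\Omega$. Perturb $\Gamma$ to the normal graph of $\delta h$.*

*(a) If $\nabla\varphi_j=0$ on a nonempty connected open set $\Gamma'\subset\Gamma$, then for some $h$ the first variation of the trace of $\varphi_j$ is nonconstant on $\Gamma'$.*

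*(b) If $\nabla\varphi_j$ and $\nabla\varphi_k$ are both nonzero at some point of $\Gamma$, then for some $h$ the second variation of $b_{jk}$ is nonzero.*

*Proof.* Take $h=\chi\cos(\tau\eta)$ with $\tau$ large, where $\chi$ is a cutoff on $\Gamma$ and $\xi=\nabla_\Gamma\eta\ne0$ on its support. Superscripts $(1)$ and $(2)$ denote Taylor coefficients in $\delta$. Let $\zeta_j$, $g$ and $\nu\,\mathrm dS$ be the pullbacks to $\Gamma$ of the eigenfunction trace, the surface metric and the flux $V\,\mathrm dS$.

The shape derivative $\varphi_j'$ satisfies

$$
(\nabla^2+\rho_j)\varphi_j'=-\rho_j^{(1)}\varphi_j,\qquad
\partial_{\mathbf n}\varphi_j'=\operatorname{div}_\Gamma(h\nabla\varphi_j)+\rho_jh\varphi_j,
$$

and its trace is $\zeta_j^{(1)}$. Both $\rho_j^{(1)}$ and $\int\varphi_j'\varphi_j$ are integrals of $h$ against smooth functions. Up to smoothing terms, $\zeta_j^{(1)}$ is therefore obtained from the Neumann data by a pseudodifferential operator with principal symbol $|\xi|^{-1}$.

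In case (a), $\varphi_j$ is constant on $\Gamma'$, and the constant is nonzero by unique continuation. For $\chi$ supported in $\Gamma'$ we obtain

$$
\nabla_\Gamma\zeta_j^{(1)}=-\rho_j\varphi_j\chi\sin(\tau\eta)\,\xi/|\xi|+O(\tau^{-1}),
$$

which proves (a).

For (b), consider the tensor

$$
\mathsf T=\nabla\varphi_j\otimes\nabla\varphi_k+\nabla\varphi_k\otimes\nabla\varphi_j-(\nabla\varphi_j\cdot\nabla\varphi_k)I.
$$

Orthogonality gives $b_{jk}=-\int_\Omega\mathsf T:\operatorname{Hess}w$. We also have $\operatorname{div}\mathsf T=-\rho_j\varphi_j\nabla\varphi_k-\rho_k\varphi_k\nabla\varphi_j$. Two integrations by parts yield

$$
b_{jk}=\int_\Gamma V\,\nabla\varphi_j\cdot\nabla\varphi_k
+\int_\Omega w\big((\rho_j+\rho_k)\nabla\varphi_j\cdot\nabla\varphi_k-2\rho_j\rho_k\varphi_j\varphi_k\big). \tag{12}
$$

We extract the terms of order $\tau^2$ from the second variation of (12).

*Lower-order terms.* Pull back to $\Omega$ by extending $\delta h\mathbf n$ across a boundary layer of width $1/\tau$. For $i=1,2$, the $i$th Taylor coefficients of the metric and Jacobian are $O(\tau^i)$ and are supported in this layer. Their $L^2$ norms are thus $O(\tau^{i-1/2})$. We differentiate the weak problems once and then twice, and use the energy estimate together with simplicity of the eigenvalues. This gives, for $l=j,k$,

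$$
\|w^{(i)}\|_{H^1}+\|\varphi_l^{(i)}\|_{H^1}+|\rho_l^{(i)}|=O(\tau^{i-1/2}).
$$

Each term in the second variation of the volume integral in (12) contains one second-order factor or two first-order factors, and all its other factors are bounded. This variation is therefore $O(\tau^{3/2})$.

The boundary integral in (12) is $\int_\Gamma g^{-1}(\mathrm d\zeta_j,\mathrm d\zeta_k)\,\nu$. Its terms containing $\zeta_l^{(2)}$ are $O(\tau^{3/2})$, by integration by parts on $\Gamma$ and the trace theorem. The term containing $\nu^{(2)}$ is also $O(\tau^{3/2})$. Indeed, for a fixed smooth $\Phi$, Green's identity expresses $\int_\Gamma\Phi\nu$ as the pullback of $\int(\nabla w\cdot\nabla\Phi+\Phi)$, and the preceding volume estimate applies.

*Leading terms.* The shape derivative of $w$ is harmonic with boundary value $-Vh$. Put $e_l=\xi\cdot\nabla\varphi_l$. The principal symbols give

$$
\nabla_\Gamma\zeta_l^{(1)}=-\tau\chi e_l\cos(\tau\eta)\frac{\xi}{|\xi|}+O(1),\qquad
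\nu^{(1)}=-\mathcal N(Vh)+h=-\tau\chi V|\xi|\cos(\tau\eta)+O(1).
$$

For the metric, $(g^{-1})^{(1)}=O(1)$ and $(g^{-1})^{(2)}=-\nabla_\Gamma h\otimes\nabla_\Gamma h+O(1)$.

There are thus three contributions of order $\tau^2$ to the integrand, each a multiple of $\tau^2\chi^2Ve_je_k$:

* the term containing $(g^{-1})^{(2)}$ gives $-\sin^2(\tau\eta)$;
* the product of the two trace variations gives $\cos^2(\tau\eta)$;
* the two products of a trace variation with $\nu^{(1)}$ give $2\cos^2(\tau\eta)$.

Their sum is $1+2\cos(2\tau\eta)$. The oscillating part is negligible by nonstationary phase, so

$$
b_{jk}^{(2)}=\tau^2\int_\Gamma\chi^2V\,(\xi\cdot\nabla\varphi_j)(\xi\cdot\nabla\varphi_k)+O(\tau^{3/2}).
$$

At the given point, choose $\xi$ orthogonal to neither gradient, and take $\chi$ supported sufficiently close to that point. The integral is then nonzero, which proves (b). ∎

### 5.3 Proof of Theorem 3

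Lemma 2 shows that $\mathcal O$ is open. By simple-eigenvalue perturbation theory and the implicit function theorem, (N1) and (N2) together define an open set on which the exchange times vary smoothly. Condition (N3) is open within that set. We prove density by three arbitrarily small perturbations.

*Simple eigenvalues.* Choose $k_0$ such that $\rho_{k_0}$ lies above the band throughout $[0,\Theta]$. Consider the triples $(\theta,\varphi_1,\varphi_2)$ in which $\varphi_1,\varphi_2$ are orthonormal and share an eigenvalue in $(0,\rho_{k_0}(\theta)]$. These triples form a compact set. By Lemmas 2 and 3, there are finitely many displacements $h_1,\dots,h_d$ such that the $2\times d$ matrix

$$
\left(\int_{\Gamma_\theta}(m_{11}-m_{22})\,\mathcal P_\theta h_l,\ \ \int_{\Gamma_\theta}m_{12}\,\mathcal P_\theta h_l\right)_{l=1}^d
$$

has rank two for every triple. By compactness, the corresponding rank condition persists for the initial boundaries displaced by $\sum_l\delta_lh_l$, with $\delta\in\mathbb R^d$ small.

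Fix a block of at least two consecutive indices that meets $\{1,\dots,k_0\}$. Consider the set of $(\theta,\delta)$ at which exactly these indices share an eigenvalue. Near any point of this set, the block is represented by a smooth symmetric matrix, which is scalar on the set. Its $(1,2)$ entry and the difference of its first two diagonal entries vanish on the set and have independent $\delta$-derivatives.

The set is thus covered by countably many manifolds of dimension $d-1$, and its projection to $\mathbb R^d$ has measure zero. For almost every small $\delta$, the eigenvalues $\rho_1,\dots,\rho_{k_0}$ are therefore simple throughout $[0,\Theta]$. This gives (N1).

*Transversal exchanges.* By (H2), a tie for the lead now involves exactly two consecutive eigenvalues, on opposite sides of the maximum of $\lambda$. It is a zero of

$$
F=\lambda(\rho_{l+1})-\lambda(\rho_l).
$$

The flow (1) commutes with dilations, and dilation by $e^\delta$ multiplies every eigenvalue by $e^{-2\delta}$. At a tie we therefore have

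$$
\partial_\delta F=2\rho_l\,\lambda_\rho(\rho_l)-2\rho_{l+1}\,\lambda_\rho(\rho_{l+1})>0. \tag{13}
$$

By Sard's theorem, for almost every small $\delta$ all ties have $\partial_\theta F\ne0$, and none occurs at $0$ or $\Theta$. The ties form a compact discrete set, so there are finitely many. This gives (N2).

*Nonzero couplings.* Work in a neighbourhood where (N1) and (N2) hold with the same sequence of leaders. By (H2), it suffices to show for each $i$ that the condition $b_{jk}(\theta_i)\ne0$ is dense. Suppose instead that $b_{jk}(\theta_i)=0$ on a nonempty open set of initial domains.

Let $\mathcal Z$ consist of the corresponding domains $\Omega_{\theta_i}$ and all their dilations. Since $b_{jk}$ is homogeneous under dilation, it vanishes on $\mathcal Z$.

We claim that, at each $\Omega\in\mathcal Z$, the normal displacements tangent to smooth curves in $\mathcal Z$ contain a dense subspace of $C^\infty(\Gamma)$. By scaling, we may take $\Omega=\Omega_{\theta_i}$. Let $\mathcal L$ be the shape derivative of $F$, so that $\mathcal L(V)\ne0$ by (N2). Allowing for the change in $\theta_i$, an initial displacement $h$ moves $\Gamma$ by

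$$
\mathcal P_{\theta_i}h-\frac{\mathcal L(\mathcal P_{\theta_i}h)}{\mathcal L(V)}\,V.
$$

By Lemma 2, these displacements are dense in $\ker\mathcal L$. Dilation adds the direction $x\cdot\mathbf n$, which lies outside $\ker\mathcal L$ by (13). This proves the claim.

By the claim and Lemma 4(a), we can move within $\mathcal Z$ so that $\nabla\varphi_j\ne0$ on some boundary patch. A second, smaller move makes $\nabla\varphi_k$ nonzero at a point of that patch.

At the resulting domain, regard $b_{jk}$ as a smooth function of the height of a normal graph. It vanishes along curves whose tangents are dense, so its first differential is zero. Differentiating twice along the same curves then shows that its second differential is zero too. This contradicts Lemma 4(b) and completes the proof. ∎

### 5.4 Comparison with Separable Growth

If a nondegenerate domain has at least one exchange, no mode leads throughout, so

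$$
\int_0^\Theta\max_k\lambda(\rho_k)\,\mathrm d\theta>\max_k\int_0^\Theta\lambda_+(\rho_k)\,\mathrm d\theta.
$$

The proof of (6), applied to one mode at a time, shows that the right side bounds the exponent obtained by treating the modes as independent. That approximation therefore underestimates the amplification by a factor of at least $e^{c/\varepsilon}$.

**Corollary 2.** *Let $N\ge2$, and assume (H1) and (H2). For every ball and every $\Theta$,*

$$
\limsup_{\varepsilon\to0}\varepsilon\log\|\mathcal U(T,0)\|\le\frac N2\int_0^\infty\lambda_+(\rho)\,\frac{\mathrm d\rho}{\rho}.
$$

*In contrast, fix $\Theta>0$ and $0<c<\max\lambda$. Every sufficiently large ball has a neighbourhood in which an open dense set of domains satisfies*

$$
\lim_{\varepsilon\to0}\varepsilon\log\|\mathcal U(T,0)\|\ge c\,\Theta.
$$

*Proof.* On a ball the modes are independent, and $\rho_k(\theta)=\rho_k(0)e^{-2\theta/N}$. The first bound follows by changing variables in $\int\lambda_+(\rho_k)\,\mathrm d\theta$. By Weyl's law, $\Lambda>c$ on $[0,\Theta]$ for a sufficiently large ball. This persists on nearby domains, and the second bound follows from (11). ∎

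## 6 Discussion

We have extended the linear theory of concentration-dependent growth to any number of species and any dimension. A homogeneous base state expands volume uniformly even when it shears the tissue. This places all the Laplacians on one Hilbert space, where their variation is controlled by the shear rate alone.

The slow-growth results show that higher dimensions differ qualitatively from one. On an interval or a ball, each mode crosses the unstable band once, and the amplification exponent is bounded however long growth continues. On a generic domain, each leading mode seeds the next, and the exponent keeps increasing. By (9), every fixed perturbation with a component along the first leader ends up aligned with the fastest-growing mode of the *final* domain. The history of growth then determines its amplitude and sign, but not its leading-order shape.

These conclusions have several limits. They concern the linearised equation (2), and so do not describe saturated patterns or peak splitting. For fast growth with nonzero shear, Theorem 1 is only a sufficient condition. Theorem 2 fixes the domain and $\Theta$ before letting $\varepsilon\to0$, and its error is not uniform near a ball. It does not cover oscillatory instabilities, or domains whose symmetries force a coupling at an exchange to vanish. Natural next steps are to resolve the crossover between the two regimes of Corollary 2, and to compare the seeding of modes by shear with their seeding by nonlinearity and noise.

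## References

Angenent, S. B. (1990). Nonlinear analytic semiflows. *Proc. Roy. Soc. Edinburgh A* 115, 91–107.

Berglund, N. and Kunz, H. (1999). Memory effects and scaling laws in slowly driven systems. *J. Phys. A* 32, 15–39.

Colin de Verdière, Y. (1988). Sur une hypothèse de transversalité d'Arnold. *Comment. Math. Helv.* 63, 184–193.

Daleckii, Ju. L. and Krein, M. G. (1974). *Stability of Solutions of Differential Equations in Banach Space.* American Mathematical Society.

Escher, J. and Simonett, G. (1997). Classical solutions of multidimensional Hele-Shaw models. *SIAM J. Math. Anal.* 28, 1028–1047.

Guidotti, P. (2015). Equilibria and their stability for a viscous droplet model. *Nonlinearity* 28. arXiv:1309.7531.

Hagedorn, G. A. (1989). Adiabatic expansions near eigenvalue crossings. *Ann. Phys.* 196, 278–295.

Henry, D. (2005). *Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations.* Cambridge University Press.

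Klika, V. and Gaffney, E. A. (2017). History dependence and the continuum approximation breakdown: the impact of domain growth on Turing's instability. *Proc. R. Soc. A* 473, 20160744.

Krause, A. L., Gaffney, E. A. and Walker, B. J. (2023). Concentration-dependent domain evolution in reaction–diffusion systems. *Bull. Math. Biol.* 85, 14. arXiv:2209.02085.

Liang, Y. and Zhao, X.-Q. (2026). Turing instability for periodic reaction-diffusion systems. arXiv:2611.33442.

Lunardi, A. (1995). *Analytic Semigroups and Optimal Regularity in Parabolic Problems.* Birkhäuser.

Madzvamuse, A., Gaffney, E. A. and Maini, P. K. (2010). Stability analysis of non-autonomous reaction-diffusion systems: the effects of growing domains. *J. Math. Biol.* 61, 133–164.

Richardson, S. (1972). Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel. *J. Fluid Mech.* 56, 609–618.

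Ritchie, J. (2026). A theory for detecting the Turing instability on static and temporal multiplex networks. arXiv:2610.10938.

Taylor, M. E. (2011). *Partial Differential Equations II*, 2nd edition. Springer.

Teytel, M. (1999). How rare are multiple eigenvalues? *Comm. Pure Appl. Math.* 52, 917–934.

Turing, A. M. (1952). The chemical basis of morphogenesis. *Phil. Trans. R. Soc. B* 237, 37–72.

Van Gorder, R. A. (2020). Turing and Benjamin–Feir instability mechanisms in non-autonomous systems. *Proc. R. Soc. A* 476, 20200003.

Van Gorder, R. A., Klika, V. and Krause, A. L. (2021). Turing conditions for pattern forming systems on evolving manifolds. *J. Math. Biol.* 82, 4.
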